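# Symmetry Breaking and Instability of a Dark-Bright Soliton Pair in a Harmonic Trap: the Thomas-Fermi Phase Diagram

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study two dark-bright (DB) solitons in a one-dimensional, harmonically trapped binary condensate. Karamatskos *et al.* found numerically, for one set of couplings, that the out-of-phase pair is destabilized by a pitchfork bifurcation. They estimated its threshold by freezing the dark component. We solve this bifurcation problem rigorously for the full two-component equations, in the Thomas-Fermi limit and at small bright mass. The result covers all repulsive couplings with $\sigma<3g_D$, apart from one curve and the integrable point. There are three regimes: the out-of-phase pair breaks symmetry, the in-phase pair does, or neither does. The last two cannot occur in a rigid double well with repulsive atoms. We obtain the critical particle number with a power-law error bound, and prove that the parent state has a real unstable eigenvalue beyond it.

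## I. Introduction

Mixtures of Bose-Einstein condensates support waves that a single condensate does not. The best known is the DB soliton, in which a density notch of one species binds a cloud of the other [1,2]. Two DB solitons can form a stationary pair whose bright pulses are in phase or out of phase [3].

A second well-studied setting is the condensate in a double well, where self-trapped states arise through a pitchfork bifurcation [4,5]. For a prescribed, rigid potential this has been proved [6,7].

Karamatskos, Stockhofe, Kevrekidis and Schmelcher [8] joined these themes by viewing the two dark solitons as a double well for the bright atoms. For $^{87}$Rb couplings they found a pitchfork on the out-of-phase branch. They estimated its location with a two-mode formula whose input is a numerically computed, frozen dark profile. Katsimiga *et al.* [9–11] later studied the dependence on the couplings by variational approximations and numerical continuation. They found further pitchforks and, without a trap, a transcritical bifurcation at the integrable Manakov point. The closest rigorous result is Pelinovsky's construction of the trapped dark pair without bright atoms [12]. We know of no earlier proof of the bifurcation in [8], and no asymptotic law for its threshold.

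Here we give both, and determine the couplings for which the bifurcation exists at small bright mass. Two kinds of feedback enter at leading order. The dark cores deform, which screens the bright interaction. The dark solitons also shift, which changes the tunneling rate.

Section II introduces the model. Section III states and proves the bifurcation theorem, and Section IV proves the instability. Section V compares the result with the two-mode approach, and Section VI concludes.

## II. Theoretical Model

The Gross-Pitaevskii equations are

$$i\partial_t\psi_{D,B}=\Big[-\tfrac12\partial_x^2+\tfrac12\alpha^2x^2+g_{D,B}|\psi_{D,B}|^2+\sigma|\psi_{B,D}|^2\Big]\psi_{D,B}.$$

For stationary states with chemical potentials $\mu_D,\mu_B$, we measure length in units of $\mu_D^{-1/2}$ and densities in units of $\mu_D/g_D$. The profiles $u$ (dark) and $v$ (bright) can be taken real. They solve

$$H_Du=0,\qquad H_Bv=0,\tag{1}$$

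$$H_D=-\tfrac12\partial_x^2+V+u^2+\gamma v^2-1,\qquad H_B=-\tfrac12\partial_x^2+V+\gamma u^2+\beta v^2-\lambda,$$

where

$$V=\tfrac12\Omega^2x^2,\quad \Omega=\frac{\alpha}{\mu_D},\quad \gamma=\frac{\sigma}{g_D},\quad \beta=\frac{g_B}{g_D},\quad \lambda=\frac{\mu_B}{\mu_D}.$$

The bifurcation parameter is the bright mass $N=\int v^2=g_DN_B/\sqrt{\mu_D}$, varied at fixed $\mu_D$. The Thomas-Fermi limit is $\Omega\to0$, and we put $L=\ln(1/\Omega)$.

A dark soliton is a Pöschl-Teller well for the bright atoms; see, e.g., [13]. Define $\ell>0$ by $\ell(\ell+1)=2\gamma$, and let $I_b=\int\operatorname{sech}^bx\,dx$. The lowest state of the well is $\varphi_0=I_{2\ell}^{-1/2}\operatorname{sech}^\ell x$, with energy $\ell/2$. Our results involve

$$U=\Big(\beta-\frac{\ell^2}{4}\Big)\frac{I_{4\ell}}{I_{2\ell}^2},\qquad J(r)=\frac{\ell\,4^\ell}{I_{2\ell}}e^{-\ell r},\qquad G(r)=32e^{-2r}-\frac{2\ell J(r)^2}{U}-\Omega^2r.\tag{2}$$

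Here $U$ is the screened on-site interaction and $J(r)$ is the tunneling amplitude at separation $r$.

A perturbation $\mathbf b_1+i\mathbf b_2$ of $(u,v)$ obeys the Bogoliubov-de Gennes (BdG) equations $\partial_t\mathbf b_1=H_-\mathbf b_2$ and $\partial_t\mathbf b_2=-H_+\mathbf b_1$, with

$$H_-=\begin{pmatrix}H_D&0\\0&H_B\end{pmatrix},\qquad H_+=H_-+2\begin{pmatrix}u^2&\gamma uv\\ \gamma uv&\beta v^2\end{pmatrix}.$$

## III. Stationary Pairs and Symmetry-Breaking Bifurcations

### A. The phase diagram

Assume $0<\gamma<3$ (that is, $0<\ell<2$), $\beta>0$, $\beta\ne\ell^2/4$ and $(\gamma,\beta)\ne(1,1)$. There are three regimes.

| Regime | Couplings | Pair that breaks symmetry |
|---|---|---|
| O | $\beta>\ell^2/4$, and either $\gamma>1$ or $\gamma=1<\beta$ | out-of-phase |
| I | $\beta<\ell^2/4$ | in-phase |
| S | $\beta>\ell^2/4$, and either $\gamma<1$ or $\gamma=1>\beta$ | neither |

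A *pair* is a solution of (1) close to two DB solitons at distance $r$ on the ground-state background. The precise definition follows Lemma 3. We count pairs up to the sign of $v$.

**Theorem 1.** There are positive constants $K,k,R_0,N_0,\Omega_0$, depending only on $\beta$ and $\gamma$, such that the following holds for $\Omega<\Omega_0$. Put $N_1=(2L/\ell)^{-K}$, and consider pairs in the window

$$r\ge R_0,\qquad 0<N\le r^{-K},\qquad \Omega^2\le r^{-K}e^{-\ell r}.\tag{3}$$

**(a)** There is exactly one out-of-phase pair ($u$ even, $v$ odd) for each $N\le N_0$. There is exactly one in-phase pair ($u,v$ even) for each $N\le N_1$. Both form smooth branches issuing from the dark pair at $N=0$.

**(b)** In regime S there are no asymmetric pairs.

**(c)** In regimes O and I, $G$ has exactly one zero $r_*\ge R_0$, and there is a critical mass

$$N_c=\frac{2J(r_*)}{|U|}\Big[1+O\big(L^k\Omega^{\min(1,\,2-\ell)}\big)\Big].\tag{4}$$

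There are no asymmetric pairs for $N\le N_c$. There are exactly two, mirror images of each other, for $N_c<N\le N_1$. They emerge in a supercritical pitchfork from the out-of-phase branch in regime O, and from the in-phase branch in regime I. No other bifurcation of stationary states occurs on either branch.

Along the asymmetric branches $r=r_*+o(1)$. The imbalance $z=N^{-1}(\int_{x<0}v^2-\int_{x>0}v^2)$ satisfies $z^2=1-N_c^2/N^2+o(1)$.

Solving $G(r_*)=0$ to leading order turns (4) into

$$N_c\simeq\begin{cases}\dfrac{2\ell I_{2\ell}}{|\beta-\ell^2/4|\,I_{4\ell}}\Big(\dfrac{\Omega^2L}{2}\Big)^{\ell/2},&\gamma>1,\\[3mm] \Omega\sqrt{\dfrac{18L}{(4\beta-1)(\beta-1)}},&\gamma=1,\ \beta>1\text{ or }\beta<\frac14,\\[3mm] \dfrac{\Omega}{\ell}\sqrt{\dfrac{2L}{|U|}},&\gamma<1,\ U<0.\end{cases}\tag{5}$$

The proof is a Lyapunov-Schmidt reduction in the tradition of [12,14]. We carry it out for complex parameters, so that Cauchy's estimates convert one energy expansion into all the derivative bounds needed.

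Throughout, $R$ is a large real reference separation, and

$$\mathcal J=e^{-\ell R},\qquad \mathcal D=e^{-2R},\qquad \Omega^2\le\mathcal J.$$

In particular $R\le2L/\ell$. The symbol $o(1)$ refers to $R\to\infty$. The constants $C,c,k$ may change from line to line. We fix a small $\delta$, then a large $K_0$, then a larger $K$, and finally $R_0,N_0,\Omega_0$.

### B. The background and a single soliton

For small $\Omega$, Eq. (1) with $v=0$ has a unique positive decaying solution $\eta$. It satisfies $\eta\le1$, and $\eta-\sqrt{1-V}\to0$ uniformly on $\{V\le V_0\}$ for each $V_0<1$ [12,15]. It minimizes the energy, so by rearrangement it is even and decreasing in $|x|$.

Let $\mathcal B=\{|x|\le1/\Omega\}$. For $\chi=(\xi,\zeta)$ and for a function $g$, define

$$\|\chi\|^2=\int\big[\eta^2(\xi'^2+\zeta'^2+\zeta^2)+\eta^4\xi^2\big],\qquad \|g\|_\Sigma^2=\int\big[g'^2+(1+V)g^2\big].$$

**Lemma 1.** On $\mathcal B$,

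$$\eta^2=1-\tfrac14\Omega^2-V+O\big(\Omega^4(1+x^2)\big),\qquad |\eta'|\le C\Omega^2|x|.$$

Moreover,

$$\|\eta\xi\|_\Sigma^2\le C\Omega^{-2}\Big(|\xi(0)|^2+\int\eta^2|\xi'|^2\Big),\qquad\text{and hence}\qquad \|\eta\chi\|_\Sigma\le C\Omega^{-1}\|\chi\|.\tag{6}$$

*Proof.* On $|x|\le1.2/\Omega$ let $\eta_*=(1-\Omega^2/4-V)^{1/2}$. The difference $d=\eta-\eta_*$ satisfies

$$-\tfrac12d''+(\eta^2+\eta\eta_*-\tfrac14\Omega^2)d=O\big(\Omega^4(1+x^2)\big).$$

The coefficient of $d$ is bounded below by a positive constant. The maximum principle gives the expansion on $\mathcal B$, since the boundary contribution there is $O(e^{-c/\Omega})$. Then $\eta''=2(V-1+\eta^2)\eta=O(\Omega^2)$ bounds $\eta'$.

Let $g=\eta\xi$. Monotonicity of $\eta$ gives $|g(x)|\le|\xi(0)|+|x|^{1/2}\|\eta\xi'\|_2$, which bounds $\int_{V\le2}g^2$. The identity

$$\int\big[\tfrac12g'^2+(V-1+\eta^2)g^2\big]=\tfrac12\int\eta^2\xi'^2\tag{7}$$

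then yields (6). ∎

Following [16], write $(u,v)=\eta\,(w,y)$. Up to a constant, the energy whose critical points solve (1) becomes

$$F=\int\eta^2\big[\tfrac12w'^2+\tfrac12y'^2+(1-\lambda)y^2\big]+\int\eta^4\big[\tfrac12(1-w^2)^2+(\gamma w^2-1)y^2+\tfrac12\beta y^4\big].$$

Let $F_0$ be this functional with $\eta\equiv1$. Put $t=\tanh x$ and $\nu=\min(\ell,1)$.

**Lemma 2.** For complex $|n|\le R^{-K_0}$, $F_0$ has a critical point $(w_n,\sqrt n\,\varphi_n)$ at $\lambda=\lambda_n$, with $w_n$ odd, $\varphi_n$ even and $\int\varphi_n^2=1$. The profiles are holomorphic in $n$ and in the strip $|\operatorname{Im}x|<1$. They satisfy

$$|w_n-t|\le|n|R^ke^{-(2\nu-2/R)|x|},\qquad |\varphi_n-\varphi_0|\le|n|R^ke^{-(\ell-1/R)|x|},$$

$$\lambda_n=\tfrac\ell2+Un+O(n^2).$$

*Proof.* Let $A_1=-\frac12\partial_x^2+3t^2-1$ and $A_2=-\frac12\partial_x^2+\gamma t^2-\ell/2$. Their zero modes are $\psi=t'$ and $\psi=\varphi_0$, respectively. With $w_n=t+\xi$ and $\varphi_n=\varphi_0+\zeta$, the equations read

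$$A_1\xi=-3t\xi^2-\xi^3-\gamma n\varphi_n^2w_n,$$

$$A_2\zeta=(\lambda_n-\tfrac\ell2)\varphi_n-\gamma(2t\xi+\xi^2)\varphi_n-\beta n\varphi_n^3,\qquad 2\int\varphi_0\zeta=-\int\zeta^2.$$

The equation $A_i(\psi h)=g$ is solved by $h'=2\psi^{-2}\int_x^\infty\psi g$. For $A_1$ we take $g$ odd and $h(0)=0$. For $A_2$ we take $g$ even and orthogonal to $\varphi_0$, a condition that determines $\lambda_n$.

In the weighted supremum norms of the statement, these inverses have norm $O(R)$. The contraction principle therefore gives existence, the bounds and holomorphy. By uniqueness the solution does not depend on $R$.

At first order $\xi=n\xi_1$, with $A_1\xi_1=-\gamma t\varphi_0^2$. Writing $\xi_1=t'h$, the formula above gives $t'h'=-\frac\ell2\varphi_0^2$. Hence

$$\frac{d\lambda_n}{dn}\Big|_{0}=\beta\int\varphi_0^4-2\int\xi_1A_1\xi_1=\beta\int\varphi_0^4-\int(t'h')^2=U.\qquad∎$$

For any $\lambda$ we have $F_0(w_n,\sqrt n\varphi_n)=\frac43+e(n)-\lambda n$, where $e(0)=0$ and $e'(n)=\lambda_n$.

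### C. Reduction to the soliton parameters

Let $p=(X,r,a_1,a_2,\lambda)$ range over the complex domain

$$\mathcal P_R:\qquad |X|,\ |r-R|<\delta,\qquad n:=|a_1|^2+|a_2|^2<R^{-K_0},\qquad |\lambda-\tfrac\ell2|<R^{-K_0}.$$

Each use of Cauchy's estimates shrinks $\mathcal P_R$ by a fixed factor, and we keep its name. Put $x_{1,2}=X\mp r/2$ and

$$w_j=w_{a_j^2}(x-x_j),\qquad y_j=a_j\varphi_{a_j^2}(x-x_j),\qquad \lambda_j=\lambda_{a_j^2},\qquad W=(w_1w_2,\ y_1+y_2),$$

$$m=a_1^2+a_2^2,\qquad s=2a_1a_2.$$

The constraints use the pairing $\langle Z,\chi\rangle=\int\eta^2Z\cdot\chi$ and the functions

$$Z_j=\big(\operatorname{sech}^2(x-x_j),\,0\big),\qquad Z_{j+2}=\big(0,\,\varphi_{a_j^2}(x-x_j)\big),\qquad j=1,2.$$

To control the edge of the cloud, we use the weight $\rho=\exp[\delta(\min(|x|,1/\Omega)-R)_+]$ and the norms $\|\chi\|_\pm=\|\rho^{\pm1}\chi\|$. Linear functionals are measured in the norm dual to $\|\cdot\|_-$.

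**Lemma 3.** For $p\in\mathcal P_R$ there is a unique $\chi$ with $\|\chi\|_+<\delta$ such that, for some multipliers $c_i$,

$$\langle Z_i,\chi\rangle=0\quad(i=1,\dots,4),\qquad F'(W+\chi)=\sum_ic_i\langle Z_i,\cdot\rangle.\tag{8}$$

It is holomorphic in $p$ and real for real $p$. It satisfies

$$\|\chi\|_+\le\kappa:=R^k(\mathcal D+\Omega^2+\sqrt n\,\mathcal J).$$

For a constant $C_\Omega$, the function $f(p)=F(W+\chi)$ has the expansion

$$f=C_\Omega+e(a_1^2)+e(a_2^2)-\lambda m-16e^{-2r}-sJ(r)-\Omega^2\big(\tfrac12r^2+2X^2\big)+\mathcal R,\tag{9}$$

$$|\mathcal R|\le R^k\Big[n\big(|s|\mathcal J+\mathcal J^2+\mathcal D+\Omega^2\big)+|\lambda-\tfrac\ell2|\,|s|\mathcal J+(\mathcal D+\Omega^2)^2\Big].$$

*Proof. Linear estimate.* At $p=(0,R,0,0,\ell/2)$, half the Hessian of $F$ at $W=(w,0)$ is

$$Q=\int\eta^2\Big[\tfrac12\xi'^2+\eta^2(3w^2-1)\xi^2+\tfrac12\zeta'^2+\big(1-\tfrac\ell2+\eta^2(\gamma w^2-1)\big)\zeta^2\Big].$$

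Near each soliton $\eta=1+o(1)$, and $Q$ reduces to the forms of $A_1$ and $A_2$. These operators are nonnegative, with simple kernels and a spectral gap.

At distance at least $R/8$ from both solitons we have $3w^2-1\ge1$. There the coefficient of $\zeta^2$ in the bracket is at least $\min(1,\gamma)-\ell/2-o(1)$, which is positive because $\ell<2$.

A quadratic partition of unity on the scale $R$ has localization error $O(R^{-2})$, supported in $\mathcal B$. Thus $Q\ge c\|\chi\|^2$ under the four constraints, and the linearization of (8) in $(\chi,c)$ is uniformly invertible.

Conjugation by $\rho$ changes this linear system by $O(\delta)$, since $|\rho'|\le\delta\rho$ and $\rho'$ is supported in $\mathcal B$. Moving $p$ within $\mathcal P_R$ changes it by $O(\delta)+o(1)$. Invertibility therefore persists in the weighted norms.

*Nonlinear terms.* These are multilinear forms with weight $\eta^4$. On $\mathcal B$ they are uniformly bounded by Sobolev's inequality. Outside $\mathcal B$, (6) costs a fixed power of $\Omega^{-1}$. However, each such form contains at least two factors measured in $\|\cdot\|_+$ and only one in $\|\cdot\|_-$, so it gains a factor $\rho^{-1}\le e^{-c/\Omega}$. Hence the forms are uniformly bounded on the whole line.

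*Residual.* Put $d_j=1-w_j^2$ and $(w,y)=W$. The equations of the two single solitons give $\frac12F_0'(W)=(S_1,S_2)$, with

$$S_1=w(d_1d_2+2\gamma y_1y_2)-w_1'w_2',$$

$$S_2=\sum_j(\lambda_j-\lambda)y_j-\gamma(w_1^2d_2y_1+w_2^2d_1y_2)+3\beta y_1y_2y.$$

The sum in $S_2$ is absorbed by $c_3$ and $c_4$. A product of tails of the two solitons with decay rates $b_1,b_2$ has weighted norm, and integral, at most $R^ke^{-\min(b_1,b_2)R}$. The losses of order $1/R$ in the rates of Lemma 2 cost only constant factors. Since $2\nu>\ell$, the remaining terms are $O(R^k(\mathcal D+\sqrt n\mathcal J))$.

By Lemma 1, the trap adds $O(R^k\Omega^2)$ for test functions supported in $\mathcal B$. For test functions supported in $|x|\ge1/(2\Omega)$, the weak form and (6) give $O(e^{-c/\Omega})$.

The contraction principle now gives $\chi$ with the stated properties. It also gives $f=F(W)+O(\kappa^2)$, because the multiplier terms vanish on $\chi$.

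*Energy.* The dark part of $F_0(W)-\sum_jF_0(w_j,y_j)$ is

$$\int\Big[\tfrac14d_1'd_2'-\tfrac12w_1'^2d_2-\tfrac12w_2'^2d_1+d_1d_2\big(1-d_1-d_2+\tfrac12d_1d_2\big)\Big].$$

Replacing $w_j$ by $\tanh(x-x_j)$ costs $O(R^kn(\mathcal D+\mathcal J^2))$. After this replacement $w_j'=d_j$ and $d_j''=4d_j-6d_j^2$. The integral becomes

$$-\tfrac32\int d_1^2d_2+\tfrac12\int d_1^2d_2^2=-16e^{-2r}+O(R\mathcal D^2),$$

where we used $\int e^{2x}\operatorname{sech}^4x\,dx=8/3$.

By the equation for $y_1$, the bright part is

$$-\gamma\int\big(w_1^2d_2y_1^2+w_2^2d_1y_2^2\big)+\int y_1y_2\Big[2(\lambda_1-\lambda)-2\gamma w_1^2d_2+\beta(3y_1y_2+2y_2^2)\Big].$$

All terms except $-2\gamma\int w_1^2d_2y_1y_2$ obey the bound on $\mathcal R$. In that term we replace the profiles by those at $n=0$, with error $O(R^kn|s|\mathcal J)$. We then replace $w_1^2\varphi_0(x-x_1)$ by its tail $2^\ell I_{2\ell}^{-1/2}e^{-\ell(x-x_1)}$, with error $O(R|s|\mathcal J\mathcal D)$. Integration by parts gives

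$$\gamma\int\operatorname{sech}^2x\,\varphi_0\,e^{-\ell x}=\tfrac12\int(\ell^2\varphi_0-\varphi_0'')e^{-\ell x}=\ell\,2^\ell I_{2\ell}^{-1/2}.$$

This term therefore contributes $-sJ(r)$.

Finally, Lemma 1 gives

$$F(W)-F_0(W)=-\tfrac32\sum_j\int\big(\tfrac14\Omega^2+V\big)\operatorname{sech}^4(x-x_j)+O\big(R^k\Omega^2(n+\mathcal D+\Omega^2)\big).$$

The main term is $-\Omega^2(x_1^2+x_2^2)$ plus a constant. This proves (9). ∎

By uniqueness, the constructions for nearby values of $R$ agree. Write $\Psi=W+\chi$. A **pair** is a solution $(u,v)=\eta\Psi$ of (1) of the form in Lemma 3, with real $p\in\mathcal P_r$.

Let $\partial$ run over the derivatives in $x_1,x_2,a_1,a_2$. The matrix

$$\langle Z_i,\partial\Psi\rangle=\langle Z_i,\partial W\rangle-\langle\partial Z_i,\chi\rangle\tag{10}$$

equals $\operatorname{diag}(\frac43,-\frac43,1,1)+o(1)$. Since $\partial f=\sum_ic_i\langle Z_i,\partial\Psi\rangle$, the pairs are exactly the critical points of $f$ at fixed $\lambda$.

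Up to sign, (10) is also the Jacobian of the constraints with respect to the parameters. So the parameters of a pair are unique, and every solution sufficiently close to a pair has the same form. No bifurcating branch escapes the reduction.

### D. Center of mass and particle number

The center of mass can be eliminated exactly. Define

$$M=\int x(u^2+v^2)=\int x\,\eta^2(w^2-1+y^2),$$

where now $(w,y)=\Psi$. Lemmas 1–3 give $M=-4X+O(R^k(n+\kappa))$. If $K_0$ is large, Cauchy's estimates give $\partial_XM=-4+o(1)$, while the derivatives in $r,a_1,a_2$ are $o(1)$.

For real $p$ let $T=(u',v')/\eta$. It has finite norm, by elliptic regularity for (8). Translating $u$ and $v$ changes only their trap energy, so $F'(\Psi)[T]=-\Omega^2M$.

We also have $\langle Z_i,T\rangle=-\langle Z_i,\partial_XW\rangle+o(1)$. By (10), there is a vector field $\Theta=\partial_X+o(1)$ in the variables $(X,r,a_1,a_2)$ such that $T+\Theta\Psi$ satisfies the four constraints. Equation (8) then gives

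$$\Theta f=\Omega^2M,\qquad \Theta M=-4+o(1).\tag{11}$$

The critical points of $f$ are therefore those of its restriction $\tilde f$ to $\{M=0\}$.

By Rouché's theorem, $\{M=0\}$ is a holomorphic graph $X=O(R^k(n+\kappa))$. On it, the term $\Omega^2X^2$ in (9) can be absorbed into $\mathcal R$.

Reflection and the symmetry $v\mapsto-v$ make $\tilde f$ even in $a_1+a_2$ and in $a_1-a_2$. Hence $\tilde f$ is holomorphic in $m$ and $q=s/m$ for $|q|<3$ and $|m|<cR^{-K_0}$. For real amplitudes,

$$(a_1,a_2)=\sqrt m\,(\cos\vartheta,\sin\vartheta),\qquad q=\sin2\vartheta.$$

Write $\tilde f=\mathcal E(r,q,m)-\lambda m+\mathcal R$, with $\mathcal E$ read off from (9).

Since $\partial_\lambda f=-\int v^2$, the pairs of mass $N$ are the critical points of $\tilde f+\lambda N$ in $(r,\vartheta,m,\lambda)$. The equations for the last two variables are

$$m=N+\partial_\lambda\mathcal R,\qquad \lambda=\partial_m\mathcal E+\partial_m\mathcal R.$$

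The remainder and its derivatives are $O(R^k\mathcal J)$. At $m=0$ the bright field vanishes, so there $\mathcal R$ is independent of $\lambda$ and $q$. For $|N|\le CR^{-K}$ the equations thus have a unique solution, and

$$m=N\big(1+O(R^k\mathcal J)\big),\qquad \lambda=\tfrac\ell2+O\big(|N|+R^k\mathcal J\big).$$

The critical value is $E=\mathcal E(r,q,N)+\mathcal R+O(R^k|N|\mathcal J^2)$.

From now on let $s=Nq$. Then

$$E=\mathcal E(r,q,N)+O\Big(R^k\big[|N|(|s|\mathcal J+\mathcal J^2+\mathcal D+\Omega^2)+(\mathcal D+\Omega^2)^2\big]\Big).\tag{12}$$

Set

$$\varepsilon=R^k\Big(|N|+\mathcal J+\frac{\mathcal D+\Omega^2}{\mathcal J}\Big).$$

Here $k$ is independent of $K$. In the window (3) we have $\varepsilon=O(R^{k-K})$, which is small once $K>k$.

For $|q|\le2$, differentiating (12) gives

$$P:=\partial_rE=32e^{-2r}+\ell sJ-\Omega^2r+O\big(\varepsilon(\mathcal D+\Omega^2+|s|\mathcal J)+R^k|N|\mathcal J^2\big),\tag{13}$$

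$$D:=-N^{-1}\partial_qE=J+\tfrac12Us+O\big(\varepsilon(\mathcal J+|s|)\big).\tag{14}$$

Equation (13) is Cauchy's estimate in $r$. For (14), note that the $q$-derivative of the remainder in (12) vanishes at $N=0$. We apply Schwarz's lemma to it on the disc of radius $2|N|+\mathcal D+\Omega^2$ in the mass variable. We also use

$$\partial_s\big[e(a_1^2)+e(a_2^2)\big]=-\tfrac12Us+O(|Ns|).$$

The pairs are now exactly the real solutions of

$$P=0,\qquad D\cos2\vartheta=0.$$

For $q=\pm1$, uniqueness forces $X=0$ and exact parity. These are the in-phase and out-of-phase pairs. Asymmetric pairs have $|q|<1$ and $P=D=0$.

### E. Proof of Theorem 1

*Symmetric branches.* Let $s=\pm N$ and $S=\mathcal D+N\mathcal J+\Omega^2R$. The error in (13) and its $r$-derivative are $O(\varepsilon S)$. At a zero of $P$ we have $S\le C(\mathcal D+\Omega^2R)$, and hence

$$\partial_rP=-32(2-\ell)e^{-2r}-\ell\Omega^2r-\Omega^2+O(\varepsilon S)\le-cS.\tag{15}$$

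For fixed $N$, the window is an interval $[R_0,R_1]$. By (15) it contains at most one zero of $P$, and that zero is simple.

For small $N_0$ and $\Omega_0$ we have $P(R_0)>0$. At $R_1$, one of the last two inequalities in (3) is an equality.

- If it is the last one, then $\Omega^2r$ dominates the other terms of (13). This is always the case when $N\le N_1$.
- Otherwise $N=R_1^{-K}$. For $s=-N$, the negative term $\ell sJ$ then dominates $32e^{-2r}$.

Thus $P(R_1)<0$ in the stated ranges, which proves (a).

*A necessary condition for asymmetry.* If $P=D=0$, then (13) and (14) give

$$s=-\frac{2J}{U}\big(1+O(\varepsilon)\big),\qquad G(r)=O\big(\varepsilon(\mathcal D+\mathcal J^2+\Omega^2R)\big).\tag{16}$$

Let $g(r)=32e^{-2r}-2\ell J^2/U$, so that $G=g-\Omega^2r$. At $\ell=1$ we have $J=2e^{-r}$ and $U=(4\beta-1)/12$, which gives

$$g=128\,\frac{\beta-1}{4\beta-1}\,e^{-2r}.$$

For $\ell\ne1$, the more slowly decaying exponential dominates $g$ on $r\ge R_0$.

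In regime S it follows that $g\le-c(\mathcal D+\mathcal J^2)$. This contradicts (16) and proves (b).

In regimes O and I, both $g$ and $-g'$ are positive and comparable to $\mathcal D+\mathcal J^2$. So $G$ has a unique zero $r_*$, with $G'(r_*)<0$, and $r_*$ lies well inside the window when $N\le N_1$. Equation (16) forces

$$r=r_*+O(\varepsilon),\qquad s=s_*\big(1+O(\varepsilon)\big),\qquad s_*=-2J(r_*)/U.$$

Since $|s|\le N$, it also forces $N>0.9|s_*|$.

*The asymmetric branch.* Take $R=r_*$ and $N\ge0.9|s_*|$. The leading parts of $(P,D)$ vanish at $(r_*,s_*)$. Their Jacobian there is

$$\frac{\partial(P,D)}{\partial(r,s)}=\frac U2\big(-64e^{-2r_*}-\ell^2s_*J-\Omega^2\big)+\ell^2J^2=\frac U2G'(r_*).\tag{17}$$

Use the variables $(r,s/s_*)$, and divide $P$ by $|G'(r_*)|$ and $D$ by $J(r_*)$. The leading map then has a uniformly invertible derivative. The errors are holomorphic and $O(\varepsilon)$ in a complex neighborhood of fixed size, which also allows a fixed relative variation of $N$.

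The implicit function theorem gives a unique solution $(r(N),s(N))$. Cauchy's estimate gives $Ns'(N)=O(\varepsilon|s_*|)$. Therefore

$$\frac{d\ln|q(N)|}{d\ln N}=-1+O(\varepsilon),\qquad q(N)=\frac{s(N)}N.$$

So $|q(N)|=1$ at exactly one mass, $N_c=|s_*|(1+O(\varepsilon))$.

For $N>N_c$, the equation $\sin2\vartheta=q(N)$ has two solutions modulo $\pi$, exchanged by reflection. At $N_c$ they merge into the symmetric pair with $q=-\operatorname{sgn}U$. Since $q'(N_c)\ne0$, the difference $N-N_c$ is quadratic in the deviation of $\vartheta$, with a positive coefficient. This is a supercritical pitchfork. At every other point of the symmetric branches $D\ne0$, and (15) then excludes any further bifurcation.

It remains to evaluate the errors. At threshold $N$ is comparable to $\mathcal J$. For $\ell\ge1$, $\mathcal D$ is comparable to $\Omega^2L$, so $\varepsilon=O(L^k\Omega^{2-\ell})$. For $\ell<1$, $\mathcal J^2$ is comparable to $\Omega^2L$, so $\varepsilon=O(L^k\Omega)$. This proves (4).

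Finally, Lemmas 2 and 3 give $z=\cos2\vartheta+O(\varepsilon)$, while $|q|=(N_c/N)(1+O(\varepsilon))$. This completes (c). ∎

At $N=0$, Eq. (13) gives $e^{-2r}\simeq\Omega^2L/32$, in agreement with Theorem 2 of [12].

## IV. Instability of the Tunneling Mode

**Theorem 2.** In regimes O and I, every pair on the parent branch of Theorem 1 with $N>N_c$ has a real BdG eigenvalue $\Lambda>0$. Its eigenvector breaks the reflection symmetry.

*Proof.* We compare two Morse indices, following the method of Jones and Grillakis [17,18]. Let $\mathcal O$ be the sector in which the dark perturbation is odd and the bright perturbation has parity opposite to $v$. Let $n_\pm$ be the number of negative eigenvalues of $H_\pm$ on $\mathcal O$.

*The sign of $D$.* Near the bifurcation point, solve $P=0$ for $r$ at fixed $(s,N)$. By (15) and (17), the resulting function $D$ has an $s$-derivative with the sign of $U$. It vanishes at $s(N)$.

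On the parent branch $s=-N\operatorname{sgn}U$, so $D$ has the sign of $|s(N)|-N$ near $N_c$. As $D$ has no other zero on that branch, $D<0$ for all $N>N_c$.

*The index of $H_+$.* The estimates in Lemma 3 also hold with the unweighted norm on the two arguments of $F''(\Psi)$. Hence $F''(\Psi)$ is positive on the constrained subspace.

Differentiating (8) at a solution, where $c_i=0$, shows that the vectors $\partial\Psi$ are $F''$-orthogonal to this subspace. Thus $n_+$ is the index of the Hessian of $f$ in the variables $(X,\vartheta)$.

Differentiating (11) gives $f''(\Theta,\cdot)=\Omega^2\,dM$. So $\Theta$ is a negative direction, and it is $f''$-orthogonal to $\{M=0\}$. Along $\{M=0\}$, at $q=\pm1$,

$$\partial_\vartheta^2\tilde f=-4q\,\partial_qE=4sD.$$

For $D<0$, the operator $H_+$ is therefore invertible on $\mathcal O$. We obtain $n_+=1$ for the out-of-phase pair and $n_+=2$ for the in-phase pair.

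*The index of $H_-$.* By the coercivity in Lemma 3, $H_B$ is positive on a subspace of codimension two. So $v$ is its first eigenfunction if $v$ is even, and its second if $v$ is odd. On $\mathcal O$, the operator $H_B$ has no negative eigenvalue in the first case and one in the second.

Next we show that $u$ has exactly two zeros. On $\mathcal B$ we have $\xi=o(1)$. Near $x_1$ and $x_2$, the differential equation and interpolation also give $\xi'=o(1)$. This accounts for exactly two zeros in $\mathcal B$.

Outside $\mathcal B$, (6) and the weight give $u^2-\eta^2=O(e^{-c/\Omega})$. Suppose $u(x_0)=0$ with $x_0\ge1/\Omega$, and put $g=u\mathbf 1_{x>x_0}$. Then (7) and (6) give

$$0=\int gH_Dg\ge\big(c\Omega^2-Ce^{-c/\Omega}\big)\int g^2>0,$$

which is impossible.

Hence $u$ is the third eigenfunction of $H_D$, and $H_D$ has exactly one negative odd eigenvalue. We obtain $n_-=2$ for the out-of-phase pair and $n_-=1$ for the in-phase pair. Eigenvalues in one dimension are simple, so $H_-$ is invertible on $\mathcal O$.

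*Conclusion.* In both cases $n_+\ne n_-$. A real $\Lambda\ne0$ is a BdG eigenvalue on $\mathcal O$ exactly when $H_++\Lambda^2H_-^{-1}$ has a kernel. This operator has index $n_+$ at $\Lambda=0$.

For large $\Lambda$ it is negative on the negative spectral subspace of $H_-$. It is also positive on the positive spectral subspace. Otherwise, compactness of $\Sigma\subset L^2$ would give a unit vector $\mathbf b$ in that subspace with $\int\mathbf b\cdot H_-^{-1}\mathbf b=0$.

Its index is therefore $n_-$ for large $\Lambda$, and an eigenvalue must cross zero at some $\Lambda>0$. ∎

## V. Limitations of the Two-Mode Approach

The estimate used in [8] is $N_{\rm cr}=\Delta\omega/[g_B(3A_{0011}-A_{1111})]$. Here $\Delta\omega$ is the level splitting of the frozen double well, and the $A$'s are quartic overlap integrals. With the usual tight-binding values $\Delta\omega\simeq2J$ and $A\simeq\frac12\int\varphi_0^4$, it becomes $2J/(\beta\int\varphi_0^4)$ in our units. Comparison with Theorem 1 shows two effects that it omits.

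**Screening.** The deformation of the dark core replaces $g_B$ by $g_B-g_D\ell^2/4$. At equal separation, the true threshold in regime O is larger by the factor $\beta/(\beta-\ell^2/4)$, which does not tend to one as $\Omega\to0$. For the couplings of [8], $(g_D,g_B,\sigma)=(0.97,1.03,1)$, this factor is about $1.3$. When $g_B<g_D\ell^2/4$ the screened interaction is attractive. The pitchfork then moves to the in-phase branch, although all bare couplings are repulsive.

**Motion of the wells.** Adding out-of-phase bright atoms pulls the dark solitons together. When the trap is negligible, (13) gives $J\propto N^{\ell/(2-\ell)}$. For $\sigma<g_D$ the exponent is below one, so at small mass the interaction $UN/2$ never overtakes the tunneling. This explains regime S, where a fixed double well would always predict a bifurcation.

The couplings of [8] have $\ell\approx1.02$ and lie just inside regime O. Exchanging the two species gives $\ell\approx0.98$, in regime S. The small-mass pitchfork thus depends on which species carries the notches. On the line $\gamma=1$, our boundary $\beta=1$ agrees with the destabilization point found numerically in [11] without a trap.

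Near $\gamma=1$ one should use (4) rather than (5). For rubidium, the correction to (5) is of relative order $\Omega^{0.04}$, whereas the error in (4) is of order $\Omega^{0.98}$, both up to logarithms. These statements are asymptotic. At the threshold reported in [8] for $N_D=400$, the product $Nr$ is of order one, and we claim no numerical accuracy there.

## VI. Conclusions & Future Challenges

We have determined the bifurcation diagram of well-separated DB pairs with small bright mass in the Thomas-Fermi limit. The pitchfork observed in [8] exists, is unique and supercritical, and destabilizes its parent. Its threshold is given by (4). Since $N_D\simeq\frac{4\sqrt2}{3}\mu_D^{3/2}/(g_D\alpha)$, for $\sigma>g_D$ and fixed $\alpha$ the critical number of bright atoms scales as

$$N_{B,\rm cr}\propto N_D^{(1-2\ell)/3}(\ln N_D)^{\ell/2}.$$

For other couplings the pitchfork is absent at small mass, or occurs on the in-phase branch.

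Several questions remain open in this analysis. We have not proved spectral stability of the asymmetric pairs, or of the parent below threshold, since resonances with sound modes could cause oscillatory instabilities. The Manakov point and the curve $U=0$ require higher-order terms. For $\sigma\ge3g_D$ the bound bright level reaches the effective potential at the edge of the cloud, so edge states must be included. A time-dependent version of (12) would describe a Josephson junction with moving wells.
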